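\documentclass[notitlepage,11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\C{\mathcal{C}_\Sigma}
\def\Z{\mathcal{Z}}
\def\irn{\int_{\R^n}}
\def\eps{\varepsilon}
\def\dn{\delta_{n,p,\alpha}}
\def\proof{\noindent{\textbf{Proof. }}}
\def\qed{\hfill {$\square$}\goodbreak \medskip}

\begin{document}

\title{Best constants in second order\\ dilation invariant inequalities in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize We compare the $L^p$-norms of $\Delta u$ and $\nabla u$ with power weights, for $p\ne2$ and with no symmetry assumption on $u$. For every $p>1$ we find the best constant on $\R^n$ in an explicit interval of weights. For $p\le 2$ we give a lower bound on cones which is asymptotically exact on circular cones of high dimension. In the unweighted case the radial constant $(n(p-1)/p)^p$ is the best one if $1<p\le2$ and $n\ge7$, and it is never the best one if $p\ge6$.
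\end{abstract}

\section{Introduction}

Inequalities of Hardy--Rellich type, in which the Laplacian controls the gradient, are well understood in the Hilbertian setting. For the best constants on the whole space we refer to Tertikas and Zographopoulos \cite{TZ}, Beckner \cite{Be08}, Ghoussoub and Moradifam \cite{GM}, and for cones to Caldiroli and Musina \cite{CM}.

This paper deals with the same problem for an arbitrary exponent $p>1$. Let $n\ge2$, $\alpha\in\R$, let $\Sigma\subseteq\S^{n-1}$ be a $C^2$ domain and let $\C=\{x\ne0~|~x/|x|\in\Sigma\}$. We study
$$
\delta_{p,\alpha}(\C):=\inf_{u\ne0}\frac{\displaystyle\int_{\C}|x|^\alpha|\Delta u|^p\,dx}{\displaystyle\int_{\C}|x|^{\alpha-p}|\nabla u|^p\,dx}\,,
$$
where $u$ runs over the real functions in $C^2(\overline{\C})$ that vanish on $\partial\C$ and in neighbourhoods of $0$ and $\infty$. If $\Sigma=\S^{n-1}$ we write $\dn$. We use throughout the parameters
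$$
\beta=\frac{n+\alpha}{p}-2\,,\qquad \kappa=n-\frac{n+\alpha}{p}\,,\qquad\gamma=\beta\kappa\,,
$$
so that $\beta+\kappa=n-2$. Let $\Lambda_\Sigma$ be the Dirichlet spectrum of the Laplace--Beltrami operator on $\Sigma$, and $\lambda_\Sigma=\min\Lambda_\Sigma$. For $p=2$ and $\beta\ne0$, the main theorem of \cite{CM} states that
\begin{equation}\label{eq:p=2}
\delta_{2,\alpha}(\C)=\min_{\lambda\in\Lambda_\Sigma}\frac{(\gamma+\lambda)^2}{\beta^2+\lambda}
\end{equation}
whenever $\gamma-2\beta^2\le\lambda_\Sigma$. This restriction was removed by Cassano, Cossetti and Fanelli \cite{CCF} on $\R^n$, for general angular operators, and by Berchio and Caldiroli \cite{BC} on cones. Thus the case $p=2$ is settled, and we claim nothing new about it.

Formula (\ref{eq:p=2}) rests on orthogonal expansions, which are of little help if $p\ne2$. In that case Musina \cite{Mus} proved that the infimum over \emph{radial} functions on $\R^n\setminus\{0\}$ equals $|\kappa|^p$; see also \cite{AS}, and \cite{Ng} for inequalities involving only radial derivatives. In particular
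\begin{equation}\label{eq:rad}
\dn\le|\kappa|^p.
\end{equation}
The $L^p$ Rellich inequality, with $u$ in place of $\nabla u$, is treated in \cite{DH}, \cite{Mit}, \cite{MSS}, and a critical variant with $p=n$ in \cite{Cas}, \cite{Maj}. As far as we know, it has not been determined before whether equality holds in (\ref{eq:rad}) for a given $p\neq2$, apart from the degenerate cases in which $\dn=0$.

We begin with cones. For $p=2$, the first alternative in (\ref{eq:K}) below is the hypothesis of \cite{CM}.

\begin{thm}\label{T:cone}
Let $1<p\le2$ and $\ell=4\lambda_\Sigma/p^2$. Assume $\gamma+(p-1)\ell>0$ and put
\begin{equation}\label{eq:K}
K=\begin{cases}
\dfrac{(\gamma+(p-1)\ell)^2}{\beta^2+\ell}&\text{if }\gamma-2(p-1)\beta^2\le(p-1)\ell,\\[3mm]
4(p-1)\big(\gamma-(p-1)\beta^2\big)&\text{otherwise.}
\end{cases}
\end{equation}
\begin{itemize}
\item[\textbf{(i)}] One has $\delta_{p,\alpha}(\C)\ge K^{p/2}$.
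\item[\textbf{(ii)}] Let $\Sigma$ be the whole sphere, or a spherical cap of fixed geodesic radius. If $n\to\infty$ and $\alpha=\alpha_n$ is such that $\beta/n\to b\in(0,1)$, then $\delta_{p,\alpha}(\C)/K^{p/2}\to1$.
\end{itemize}
\end{thm}

Our main result gives the exact constant on the whole space. Set $p_0=(3+\sqrt5)/2$ and introduce the continuous nondecreasing function
$$
d_p=\begin{cases}1&\text{if }1<p\le2,\\ p-1&\text{if }2\le p\le p_0,\\ p^2-2(p-1)\sqrt p&\text{if }p\ge p_0.\end{cases}
$$

\begin{thm}\label{T:main}
Let $n\ge3$. Then $\dn=\kappa^p$ in each of the following cases.
\begin{itemize}
\item[\textbf{(i)}] $1<p<\infty$ and $0\le d_p\,\kappa\le2(p-1)\beta$, that is,
$$
2p-n+\frac{p(n-2)d_p}{d_p+2(p-1)}\le\alpha\le n(p-1).
$$
\item[\textbf{(ii)}] $3/2<p\le2$, $\gamma>0$, and the number $\eps=\frac{2-p}{p-1}$ satisfies
\begin{equation}\label{eq:gap}
\eps\le\frac4{n-1}\,,\qquad\frac{(\kappa-\beta)^2}{1-\eps^2}+\frac{4\eps\kappa^2}{4-\eps^2}\le n-1.
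\end{equation}
\end{itemize}
\end{thm}

For $p\le2$ the factor $2(p-1)$ in \textbf{(i)} cannot be replaced by a larger one that is independent of $n$. Indeed, by Theorem \ref{T:cone}, if $n\to\infty$ and $\kappa/\beta\to z>2(p-1)$, then $\dn^{2/p}/\kappa^2\to4(p-1)(z-p+1)/z^2<1$.

Next we turn to symmetry breaking. Let $\lambda_k=k(k+n-2)$. For $p\ge2$ and $q=p/(p-1)$ put
$$
c_p=\big(\mathbb E|G|^q\big)^{-2/q}=\Big(2^{q/2}\pi^{-1/2}\,\Gamma\big(\tfrac{q+1}2\big)\Big)^{-2/q},
$$
where $G$ is a standard Gaussian variable. The constant $c_p$ increases from $c_2=1$ to $\pi/2$.

\begin{thm}\label{T:break}
Let $n\ge2$.
\begin{itemize}
\item[\textbf{(i)}] If $p>1$, $\gamma\ne0$ and $(p-1)(2\gamma+n-1)<\kappa^2$, then $\dn<|\kappa|^p$.
\item[\textbf{(ii)}] Let $p\ge2$ and let $k\ge1$ be an integer, which we take odd if $\beta=0$. Then
$$
\dn^{2/p}\le c_p\,\frac{(\gamma+\lambda_k)^2}{\beta^2+\lambda_k}\,.
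$$
\end{itemize}
\end{thm}

In the unweighted case $\alpha=0$ the question is whether
\begin{equation}\label{eq:HR}
\irn|\Delta u|^p\,dx\ge\Big(\frac{n(p-1)}p\Big)^p\irn\frac{|\nabla u|^p}{|x|^p}\,dx.
\end{equation}
For $p=2$ this is true if and only if $n\ge5$. The answer turns out to depend strongly on $p$.

\begin{cor}\label{C:0}
Inequality (\ref{eq:HR}) holds for all $u\in C^2_c(\R^n)$, and its constant is the best possible, in each of the following cases:
\begin{itemize}
\item[\textbf{(a)}] $1<p\le2$ and $n\ge7$;
\item[\textbf{(b)}] $n\in\{5,6\}$ and $p\in(1,n/4]\cup[14/9,2]$;
\item[\textbf{(c)}] $p>2$, $d_p<2$ (which is true up to $p=2.94$) and $n\ge4p/(2-d_p)$.
\end{itemize}
If instead $p\ge6$, then in every dimension $n\ge2$ it fails for some $u\in C^2_c(\R^n\setminus\{0\})$.
\end{cor}

When $n\ge4p$, the failure for $p\ge6$ is not detected by the perturbative criterion in Theorem \ref{T:break}\,\textbf{(i)}.

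Some questions remain open. We do not decide (\ref{eq:HR}) for $n\in\{5,6\}$ and $n/4<p<14/9$, nor do we locate the exponent between $2.94$ and $6$ at which it ceases to hold in high dimension. On proper cones, and in the symmetry breaking range, we determine the constant for $p<2$ only asymptotically, in the setting of Theorem \ref{T:cone}\,\textbf{(ii)}.

\section{Proofs}

As in \cite{CM}, we pass to the cylinder $\Z_\Sigma=\R\times\Sigma$ by the Emden--Fowler substitution
$$
u(x)=|x|^{-\beta}\,w\Big(-\log|x|,\frac x{|x|}\Big).
$$
For $w=w(s,\sigma)$ let $\nabla w=(w_s,\nabla_\sigma w)$, let $e_0$ be the unit vector in the direction of $s$, and put
\begin{gather*}
Dw=\beta w\,e_0+\nabla w,\\
Lw=(\kappa-\partial_s)(\beta+\partial_s)w-\Delta_\sigma w=-w_{ss}-\Delta_\sigma w+(\kappa-\beta)w_s+\gamma w.
\end{gather*}
Then $|\nabla u|=|x|^{-\beta-1}|Dw|$ and $\Delta u=-|x|^{-\beta-2}Lw$. Since $p(\beta+2)=n+\alpha$, we get
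\begin{equation}\label{eq:EF}
\delta_{p,\alpha}(\C)=\inf_{w\ne0}\frac{\int_{\Z_\Sigma}|Lw|^p}{\int_{\Z_\Sigma}|Dw|^p}\,,
\end{equation}
where $w\in C^2(\overline{\Z_\Sigma})$ has compact support and vanishes on $\R\times\partial\Sigma$. The measure $d\sigma$ is normalized so that $\S^{n-1}$ has mass one.

We shall need the sharp Sobolev inequality on the sphere \cite{BVV}, \cite{Be93}: if $2\le r<\infty$ and $(n-3)r\le2(n-1)$, then
\begin{equation}\label{eq:Sob}
\|\varphi\|_{L^r(\S^{n-1})}^2\le\|\varphi\|_{L^2(\S^{n-1})}^2+\frac{r-2}{n-1}\,\|\nabla_\sigma\varphi\|_{L^2(\S^{n-1})}^2\quad\text{for }\varphi\in H^1(\S^{n-1}).
\end{equation}

\subsection{Four lemmas}

All our upper bounds come from the first lemma.

\begin{lem}\label{L:test}
If $\varphi\in C^2(\overline\Sigma)$ vanishes on $\partial\Sigma$ and the denominator below is not zero, then
$$
\delta_{p,\alpha}(\C)\le\frac{\int_\Sigma|-\Delta_\sigma\varphi+\gamma\varphi|^p\,d\sigma}{\int_\Sigma(\beta^2\varphi^2+|\nabla_\sigma\varphi|^2)^{p/2}\,d\sigma}\,.
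$$
\end{lem}

\proof
Insert $w=\eta(\tau s)\varphi(\sigma)$ in (\ref{eq:EF}), with $0\ne\eta\in C_c^\infty(\R)$, and let $\tau\to0$.
\qed

The next lemma combines the multiplier $|w|^{p-2}w$, which is the usual one for $L^p$ Rellich inequalities \cite{DH}, \cite{MSS}, with the reduction to a single Rayleigh quotient used for $p=2$ in \cite[Lemma 2.2]{CM}.

\begin{lem}\label{L:R}
Let $1<p\le2$ and let $w$ be admissible in (\ref{eq:EF}), with $\int_{\Z_\Sigma}|w|^p=1$. Then $R:=\int_{\{w\ne0\}}|w|^{p-2}|\nabla w|^2$ is finite, and
$$
\|Lw\|_p\ge\gamma+(p-1)R,\qquad\|Dw\|_p^2\le\beta^2+R,\qquad R\ge\frac{4\lambda_\Sigma}{p^2}\,.
$$
\end{lem}

\proof
For $\tau>0$ let $\psi=(w^2+\tau)^{\frac{p-2}2}w$. Then $|\psi|\le|w|^{p-1}$, $\int\psi w_s=0$ and
$\nabla\psi\cdot\nabla w\ge(p-1)(w^2+\tau)^{\frac{p-2}2}|\nabla w|^2$. H\"older's inequality and an integration by parts give
$$
\|Lw\|_p\ge\int\psi\,Lw\ge\gamma\int\psi w+(p-1)\int(w^2+\tau)^{\frac{p-2}2}|\nabla w|^2.
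$$
The finiteness of $R$ and the first estimate follow as $\tau\to0$. Since $Dw=0$ a.e.\ on $\{w=0\}$ and $\int|w|^{p-2}ww_s=0$, H\"older's inequality also yields
$$
\int|Dw|^p\le\Big(\int_{\{w\ne0\}}|w|^{p-2}|Dw|^2\Big)^{\frac p2}\Big(\int|w|^p\Big)^{1-\frac p2}=(\beta^2+R)^{\frac p2}.
$$
Finally, $|w|^{p/2}$ is the $H^1$-limit of $(w^2+\tau)^{p/4}-\tau^{p/4}$, so it belongs to $H^1_0(\Z_\Sigma)$. Hence $\frac{p^2}4R=\int\big|\nabla|w|^{p/2}\big|^2\ge\lambda_\Sigma$.
\qed

Lemma \ref{L:R} does not use the spectral gap of the sphere. To take advantage of it we argue by duality, with a weight that is constant on each sphere.

\begin{lem}\label{L:dual}
Under the assumptions of Theorem \ref{T:main}\,\textbf{(ii)}, one has $\|Lw\|_p\ge\kappa\|Dw\|_p$ for all $w\in C^2_c(\Z)$, where $\Z=\R\times\S^{n-1}$.
\end{lem}

\proof
Notice that $\beta,\kappa>0$, that $0\le\eps<1$, and that $q=2+\eps$ is the exponent conjugate to $p$. Fix a smooth vector field $\Phi$ on $\Z$ with compact support. Since $\gamma>0$, the Lax--Milgram theorem provides $g\in H^1(\Z)$ such that the field $\Psi:=\Phi-\kappa g\,e_0-\nabla g$ satisfies
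\begin{equation}\label{eq:Psi}
\int_\Z\Psi\cdot Dv=0\quad\text{for all }v\in H^1(\Z).
\end{equation}
By elliptic regularity, $g\in H^k(\Z)$ for every $k$. For $w\in C^2_c(\Z)$, (\ref{eq:Psi}) gives $\int\Phi\cdot Dw=\int g\,Lw$. It is therefore enough to prove that
\begin{equation}\label{eq:dualgoal}
\kappa^q\int_\Z|g|^q\le\int_\Z|\Phi|^q.
\end{equation}

In the rest of the proof $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\S^{n-1})$ for fixed $s$, and a bar denotes the mean over the sphere. Let $\Psi_0=\Psi\cdot e_0$. Taking $v=v(s)$ in (\ref{eq:Psi}) we find $\overline{\Psi_0}{}'=\beta\overline{\Psi_0}$. As $\overline{\Psi_0}\in L^2(\R)$, it follows that $\overline{\Psi_0}=0$. Thus
$$
\langle g,\Psi_0\rangle=\langle g^\perp,\Psi_0\rangle,\quad\text{where }g^\perp=g-\bar g.
$$

The function $N(s)=\|g\|$ is Lipschitz, vanishes at infinity, and satisfies $|N'|\le\|g_s\|$ and $\|g^\perp\|\le N$. We agree that $N'/N=0$ where $N=0$. Approximating $N$ by $(N^2+\tau)^{1/2}$, one sees that $N^\eps g\in H^1(\Z)$. With $v=N^\eps g$, (\ref{eq:Psi}) reads
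$$
\int_\R N^\eps\Big[\Big(\beta+\eps\frac{N'}N\Big)\langle g^\perp,\Psi_0\rangle+\langle\nabla g,\Psi\rangle\Big]ds=0.
$$
On the other hand,
$$
\|\Phi\|^2-\kappa^2N^2=\|\nabla g\|^2+\|\Psi\|^2+2\kappa NN'+2\kappa\langle g^\perp,\Psi_0\rangle+2\langle\nabla g,\Psi\rangle,
$$
and $\int_\R N^{1+\eps}N'=0$. Consequently
\begin{align*}
\int_\R N^\eps\big(\|\Phi\|^2-\kappa^2N^2\big)
&=\int_\R N^\eps\Big[\|\nabla g\|^2+\|\Psi\|^2+2\Big(\kappa-\beta-\eps\frac{N'}N\Big)\langle g^\perp,\Psi_0\rangle\Big]\\
&\ge\int_\R N^\eps\Big[\|\nabla_\sigma g\|^2+|N'|^2-\big(|\kappa-\beta|\,\|g^\perp\|+\eps|N'|\big)^2\Big]\\
&\ge\int_\R N^\eps\Big[\|\nabla_\sigma g\|^2-\frac{(\kappa-\beta)^2}{1-\eps^2}\|g^\perp\|^2\Big]\\
&\ge\frac{4\eps\kappa^2}{(4-\eps^2)(n-1)}\int_\R N^\eps\|\nabla_\sigma g\|^2.
\end{align*}
Here we have used $(A+\eps B)^2\le A^2/(1-\eps^2)+B^2$, then the Poincar\'e inequality $(n-1)\|g^\perp\|^2\le\|\nabla_\sigma g\|^2$ together with (\ref{eq:gap}). By Jensen's inequality and the convexity of $t\mapsto t^{q/2}$,
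$$
\overline{|\Phi|^q}\ge\|\Phi\|^q\ge(\kappa N)^q+\frac q2(\kappa N)^\eps\big(\|\Phi\|^2-\kappa^2N^2\big).
$$
Integrating in $s$ we obtain
\begin{equation}\label{eq:lowPhi}
\kappa^{-q}\int_\Z|\Phi|^q\ge\int_\R\Big(N^q+\frac{2\eps}{(2-\eps)(n-1)}\,N^\eps\|\nabla_\sigma g\|^2\Big)ds.
\end{equation}
Now let $r=4/(2-\eps)$. H\"older's inequality gives $\overline{|g|^q}\le N^\eps\|g\|^2_{L^r(\S^{n-1})}$. The exponent $r$ is admissible in (\ref{eq:Sob}) because $\eps\le4/(n-1)$, and $r-2=2\eps/(2-\eps)$. Hence $\overline{|g|^q}$ does not exceed the integrand on the right of (\ref{eq:lowPhi}), and (\ref{eq:dualgoal}) follows.
\qed

For $p>2$ we work directly in $\R^n$ and add three integral identities to the inequality to be proved, so as to make it true pointwise. The third identity is of Bochner type. Without the power weight it is a familiar tool in the second order regularity theory of quasilinear equations, see for instance \cite{CiMa}.

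\begin{lem}\label{L:Boch}
Let $p>2$. Assume that for some $a$ with $0<a\le4(p-1)/p^2$ one has
$$
\Theta(a):=\kappa(2\beta-\kappa)+a(n-2)-\frac1{ap}\Big(\frac{ap\beta}2-(p-2)\kappa\Big)^2\ge0.
$$
Then for every $u\in C^2_c(\R^n\setminus\{0\})$
\begin{equation}\label{eq:Boch}
\irn|x|^{\alpha-p+2}|\nabla u|^{p-2}|\Delta u|^2\,dx\ge\kappa^2\irn|x|^{\alpha-p}|\nabla u|^p\,dx.
\end{equation}
In particular, by H\"older's inequality, $\dn\ge|\kappa|^p$.
\end{lem}

\proof
By mollification we may assume that $u$ is smooth. Put $B=\beta+1$ and $m=\alpha-p+2$, so that
$$
B+\kappa=n-1,\qquad m=pB+2-n.
$$
On the set $\{\nabla u\ne0\}$ consider the measure $d\mu=|x|^{\alpha-p}|\nabla u|^pdx$ and define
\begin{gather*}
\nu=\frac x{|x|}\,,\qquad e=\frac{\nabla u}{|\nabla u|}\,,\qquad H=\frac{|x|\,D^2u}{|\nabla u|}\,,\\
t=e\cdot\nu,\qquad f={\rm tr}\,H,\qquad\xi=-e\cdot He,\qquad y=He+\xi e.
\end{gather*}
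Then (\ref{eq:Boch}) means that $\int(f^2-\kappa^2)\,d\mu\ge0$. Since $y\perp e$, we have $(\nu\cdot y)^2\le(1-t^2)|y|^2$. The block of $H$ on $e^\perp$ has trace $f+\xi$, whence
\begin{equation}\label{eq:H}
|H|^2\ge\xi^2+2|y|^2+\frac{(f+\xi)^2}{n-1}\,.
\end{equation}

The vector fields
\begin{gather*}
X_1=|x|^{m-2}|\nabla u|^p\,x,\qquad X_2=|x|^{m-2}|\nabla u|^{p-2}(x\cdot\nabla u)\nabla u,\\
X_3=|x|^m|\nabla u|^{p-2}\big(D^2u\,\nabla u-\Delta u\,\nabla u\big)
\end{gather*}
are of class $C^1$ and compactly supported. Their divergences vanish where $\nabla u=0$. Elsewhere ${\rm div}X_i=|x|^{\alpha-p}|\nabla u|^pJ_i$, with
\begin{align*}
J_1&=p\,(B+\nu\cdot He),\\
J_2&=1+(m-2)t^2-(p-2)t\xi+tf+\nu\cdot He,\\
J_3&=|H|^2-f^2+(p-2)(\xi^2+|y|^2+f\xi)+m(\nu\cdot He-tf).
\end{align*}
So $\int J_i\,d\mu=0$. Set
\begin{align*}
I_1&=B-t\xi+\nu\cdot y,\\
I_2&=B-1-(m-2)t^2+(p-2)t\xi-tf,\\
I_3&=(p-1)\xi^2+(p-2)f\xi-f^2+\frac{(f+\xi)^2}{n-1}+p|y|^2-m(B+tf).
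\end{align*}
Then $I_1=J_1/p$, $I_2=I_1-J_2$ and, by (\ref{eq:H}), $I_3\le J_3-mI_1$. Therefore $\int I_1\,d\mu=\int I_2\,d\mu=0$ and $\int I_3\,d\mu\le0$. It suffices to show that, pointwise,
$$
\mathcal L:=f^2-\kappa^2+aI_3+2bI_1+2cI_2\ge0
$$
for the choice
$$
b=(p-2)\kappa+\frac{ap(B+1)}2\,,\qquad c=\kappa-\frac{a(n-2)}2\,.
$$

Consider the quadratic form
$$
Q(f,\xi)=\Big(1-\frac{ap^2}{4(p-1)}\Big)f^2+a(p-1)\Big(\xi+\frac{p-2}{2(p-1)}f\Big)^2+\frac{a(f+\xi)^2}{n-1}\,,
$$
which is nonnegative by the bound on $a$. Collecting terms, we get
$$
\mathcal L=Q(f,\xi)-t\big[(am+2c)f+(2b-2(p-2)c)\xi\big]-2c(m-2)t^2+ap|y|^2+2b\,\nu\cdot y+C_0,
$$
where
\begin{align*}
C_0&=-\kappa^2-amB+2bB+2c(B-1)\\
&=-\kappa^2+2\kappa\big((p-1)B-1\big)+a(pB+n-2).
\end{align*}
The constants $b$ and $c$ have been chosen so that
\begin{align*}
\partial_fQ(\kappa,B)&=2\kappa+a\big((p-2)B-2\kappa+2\big)=am+2c,\\
\partial_\xi Q(\kappa,B)&=a\big(2(p-1)B+(p-2)\kappa+2\big)=2b-2(p-2)c.
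\end{align*}
Hence the first two terms of $\mathcal L$ add up to $Q(f-t\kappa,\xi-tB)-t^2Q(\kappa,B)$. Moreover $I_1$, $I_2$, $I_3$, and thus $\mathcal L$, vanish at $(t,f,\xi,y)=(1,\kappa,B,0)$. This shows that $Q(\kappa,B)+2c(m-2)=C_0$. We arrive at
\begin{align*}
\mathcal L&=Q(f-t\kappa,\xi-tB)+C_0(1-t^2)+ap|y|^2+2b\,\nu\cdot y\\
&\ge\Big(C_0-\frac{b^2}{ap}\Big)(1-t^2).
\end{align*}
Finally,
$$
C_0-\frac{b^2}{ap}=p\beta\kappa-\kappa^2+a(n-2)-\frac{ap\beta^2}4-\frac{(p-2)^2\kappa^2}{ap}=\Theta(a)\ge0,
$$
and the lemma is proved.
\qed

\subsection{Proof of Theorem \ref{T:cone}}

\textbf{Proof of (i).} By Lemma \ref{L:R},
$$
\delta_{p,\alpha}(\C)^{2/p}\ge\inf_{R\ge\ell}\frac{(\gamma+(p-1)R)^2}{\beta^2+R}\,.
$$
On $[\ell,\infty)$ the derivative of this quotient has the sign of $(p-1)R+2(p-1)\beta^2-\gamma$. It follows that the infimum equals $K$.

\medskip\noindent
\textbf{Proof of (ii).} Let $\vartheta$ be the distance from the centre of the cap and let $\vartheta_0$ be its radius, with $\vartheta_0=\pi$ for the whole sphere. Put $R_0=p^{-2}\cot^2\vartheta_0$ if $\vartheta_0<\pi/2$ and $R_0=0$ otherwise, and
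$$
F(R)=\frac{\big(b(1-b)+(p-1)R\big)^2}{b^2+R}\,,\qquad F_0=\inf_{R>R_0}F(R)>0.
$$
If $\vartheta_0<\pi/2$ and $n\ge3$, then $\Delta_\sigma\vartheta=(n-2)\cot\vartheta\ge(n-2)\cot\vartheta_0$ in $\Sigma$. Multiplying by $\varphi^2$, with $\varphi\in C_c^\infty(\Sigma)$, and integrating by parts, we get $4\lambda_\Sigma\ge(n-2)^2\cot^2\vartheta_0$. Thus in every case $\liminf\ell/n^2\ge R_0$, and so $\liminf K/n^2\ge F_0$. In view of \textbf{(i)}, it remains to show that
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\,n^{-2}\delta_{p,\alpha}(\C)^{2/p}\le F(R)\quad\text{for each }R>R_0.
\end{equation}

Define $\vartheta_1<\min\{\vartheta_0,\pi/2\}$ by $\cot\vartheta_1=p\sqrt R$, and let $c=\sqrt R/\sin\vartheta_1$. Take $\chi\in C_c^\infty(0,\vartheta_0)$ with $\chi\ge0$ and $\chi(\vartheta_1)=1$, and put $\varphi=\chi(\vartheta)e^{nc\cos\vartheta}$. Uniformly on the support of $\chi$,
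\begin{align*}
-\Delta_\sigma\varphi+\gamma\varphi&=n^2e^{nc\cos\vartheta}\big[\chi\,\big(b(1-b)+c\cos\vartheta-c^2\sin^2\vartheta\big)+o(1)\big],\\
\beta^2\varphi^2+|\nabla_\sigma\varphi|^2&=n^2e^{2nc\cos\vartheta}\big[\chi^2\big(b^2+c^2\sin^2\vartheta\big)+o(1)\big].
\end{align*}
The function $pc\cos\vartheta+\log\sin\vartheta$ has its only maximum point at $\vartheta_1$. Hence the measures $e^{npc\cos\vartheta}\sin^{n-2}\vartheta\,d\vartheta$, normalized on the support of $\chi$, converge to the Dirac mass at $\vartheta_1$. Since $c^2\sin^2\vartheta_1=R$ and $c\cos\vartheta_1=pR$, Lemma \ref{L:test} gives (\ref{eq:limsup}).
\qed

\subsection{Proof of Theorem \ref{T:main}}

In both cases $\beta>0$, so (\ref{eq:rad}) also follows from Lemma \ref{L:test} with $\varphi=1$. We have to prove the opposite inequality, and we may assume $\kappa>0$.

\medskip\noindent
\textbf{Proof of (i).} If $p\le2$, Theorem \ref{T:cone}\,\textbf{(i)} applies with $\ell=0$ and $K=\kappa^2$.

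Let $p>2$ and put
$$
z=\frac\kappa\beta\,,\qquad z_p=\frac{2(p-1)}{d_p}\,,\qquad z_*=\frac{2(p-1)}{p(p-2)}\,.
$$
By assumption $0<z\le z_p$. Notice that $z_*\ge2$ if and only if $p\le p_0$. We look for a number $a$ as in Lemma \ref{L:Boch}.

If $z\le\min\{2,z_*\}$, take $a=2(p-2)z/p$. Then $a\le4(p-1)/p^2$, the square in $\Theta(a)$ vanishes, and $\Theta(a)\ge\beta^2z(2-z)\ge0$. This settles the case $p\le p_0$, in which $z_p=2$.

It remains to consider $p>p_0$ and $z_*<z\le z_p$. Take $a=4(p-1)/p^2$. Then $\Theta(a)\ge\beta^2P(z)$, where
$$
P(z)=-\Big(1+\frac{p(p-2)^2}{4(p-1)}\Big)z^2+pz-\frac{p-1}p\,.
$$
The polynomial $P$ is concave and $P(z_*)=z_*(2-z_*)>0$. Its discriminant is $4(p-1)^2/p$, so its larger root is
$$
\frac{2(p-1)/p}{p-2(p-1)/\sqrt p}=z_p.
$$
Hence $P(z)\ge0$, as required.

\medskip\noindent
\textbf{Proof of (ii).} Combine (\ref{eq:EF}) with Lemma \ref{L:dual}.
\qed

\subsection{Proof of Theorem \ref{T:break}}

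\textbf{Proof of (i).} We compute a second variation, as was done for first order inequalities in \cite{FS}. Let $Y$ be a spherical harmonic of degree one with $\int Y^2d\sigma=1$, let $\lambda=n-1$, and take $\varphi=1+\tau Y$. As $\tau\to0$,
\begin{align*}
\int|-\Delta_\sigma\varphi+\gamma\varphi|^p\,d\sigma&=|\gamma|^p\Big[1+\frac{p(p-1)}2\Big(1+\frac\lambda\gamma\Big)^2\tau^2+o(\tau^2)\Big],\\
\int(\beta^2\varphi^2+|\nabla_\sigma\varphi|^2)^{p/2}\,d\sigma&=|\beta|^p\Big[1+\frac p2\Big(p-1+\frac\lambda{\beta^2}\Big)\tau^2+o(\tau^2)\Big].
\end{align*}
The ratio of these integrals is
$$
|\kappa|^p\Big[1+\frac{p\lambda}{2\gamma^2}\big((p-1)(2\gamma+\lambda)-\kappa^2\big)\tau^2+o(\tau^2)\Big],
$$
and Lemma \ref{L:test} gives the conclusion.

\medskip\noindent
\textbf{Proof of (ii).} We use the classical Gaussian averaging argument that produces the constant $\pi/2$ in the little Grothendieck theorem. Norms are taken on $\S^{n-1}$.

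Let $Y_1,\dots,Y_M$ be an orthonormal basis of the spherical harmonics of degree $k$, so that $\sum Y_j^2\equiv M$. Let $G_1,\dots,G_M$ be independent standard Gaussian variables and put $Y=M^{-1/2}\sum G_jY_j$. For each $\sigma$ the variable $Y(\sigma)$ is standard Gaussian. Hence $\mathbb E\|Y\|_q^q=c_p^{-q/2}$, while $\mathbb E\|Y\|_2^q\le1$ because $q\le2$. We can therefore fix a spherical harmonic $Y\ne0$ of degree $k$ such that
$$
\|Y\|_2^2\le c_p\|Y\|_q^2.
$$

If $\beta\ne0$ and $-\gamma\in\Lambda_{\S^{n-1}}$, then $\dn=0$ by Lemma \ref{L:test}, applied to an eigenfunction. In the remaining cases the equation
$$
-\Delta_\sigma\varphi+\gamma\varphi=|Y|^{q-2}Y
$$
is solvable; if $\beta=0$ this is because the right hand side is odd. The solution is of class $C^2$, since the datum is H\"older continuous. We have
$$
\|-\Delta_\sigma\varphi+\gamma\varphi\|_p=\|Y\|_q^{q-1},\qquad(\gamma+\lambda_k)\int\varphi Y\,d\sigma=\|Y\|_q^q.
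$$
Since $p\ge2$, projecting $\varphi$ on $Y$ we find
\begin{align*}
\big\|(\beta^2\varphi^2+|\nabla_\sigma\varphi|^2)^{1/2}\big\|_p^2&\ge\int(\beta^2\varphi^2+|\nabla_\sigma\varphi|^2)\,d\sigma\\
&\ge\frac{\beta^2+\lambda_k}{(\gamma+\lambda_k)^2}\,\frac{\|Y\|_q^{2q}}{\|Y\|_2^2}\,.
\end{align*}
The claim follows from Lemma \ref{L:test}.
\qed

\subsection{Proof of Corollary \ref{C:0}}

Now $\beta=n/p-2$ and $\kappa=n(p-1)/p=(p-1)(\beta+2)$. In cases \textbf{(a)}--\textbf{(c)} we have $n>2p$. A cut-off at the origin then reduces the first assertion to the equality $\delta_{n,p,0}=\kappa^p$.

\medskip\noindent
\textbf{Cases (a)--(c).} The hypothesis of Theorem \ref{T:main}\,\textbf{(i)} becomes $n(2-d_p)\ge4p$. This proves \textbf{(c)}, and it proves \textbf{(a)} and \textbf{(b)} when $p\le n/4$.

We are left with $n=7$, $p\in[7/4,2]$ and with $n\in\{5,6\}$, $p\in[14/9,2]$. Here we check (\ref{eq:gap}). Put $z=2/p-1$, so that $0\le z\le1/7$ in the first case and $0\le z\le2/7$ in the second. Then $\eps=2z/(1-z)\le4/(n-1)$, $\kappa-\beta=2-nz$, and the two terms in (\ref{eq:gap}) are
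$$
T_1=(2-nz)^2\,\frac{(1-z)^2}{(1-3z)(1+z)}\,,\qquad T_2=\frac{n^2z(1-z)^3}{2(1-2z)}\,.
$$
Since $2z-z^2\le1/2$, we have $T_2\le\frac{n^2}2z\big(1-\frac z2\big)$.

If $n=7$, then $\eps\le1/3$ and $T_1+T_2\le\frac98(2-7z)^2+\frac{49}2z$. This convex function is less than $6$ at both ends of $[0,1/7]$.

If $n=6$, then $T_1\le4(1-3z)$ and $T_1+T_2\le5-(1-3z)^2\le5$.

If $n=5$, we use that $62z-35z^2\le15$ on $[0,2/7]$, which is the same as $16z(2-5z)\le15(1-3z)(1+z)$. It gives
$$
T_1=(2-5z)^2+\frac{4z^2(2-5z)^2}{(1-3z)(1+z)}\le(2-5z)^2+\frac{15}4z(2-5z)=4-\frac{25}2z\Big(1-\frac z2\Big),
$$
so that $T_1+T_2\le4$. Thus Theorem \ref{T:main}\,\textbf{(ii)} applies in all three dimensions.

\medskip\noindent
\textbf{Case $p\ge6$.} Since $\gamma+\lambda_k=(k+\beta)(k+\kappa)$, by Theorem \ref{T:break}\,\textbf{(ii)} it is enough to find an admissible $k$ with $c_pE_k<1$, where
$$
E_k=\Big(1+\frac k\kappa\Big)^2\frac{(k+\beta)^2}{\beta^2+k(k+n-2)}\,.
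$$

Suppose first that $\beta\ge0$, and take $k=\lfloor\beta/2\rfloor+1$, which is odd if $\beta=0$. Then $k/\kappa\le1/(2(p-1))$. Also $0<2k-\beta\le2$, whence
$$
(p-2)(2k-\beta)(k-2\beta)\le18(p-1)k.
$$
As $n-2=p\beta+2p-2$, this inequality is equivalent to
$$
(2p+5)(k+\beta)^2\le9\big(\beta^2+k(k+n-2)\big).
$$
Therefore
$$
E_k\le\frac9{2p+5}\Big(1+\frac1{2(p-1)}\Big)^2.
$$
For $p\ge7$ the right hand side is less than $0.56$, and $c_p<\pi/2$. For $6\le p\le7$ it is less than $0.65$, and $c_p\le c_7=1.43\ldots<3/2$. In both cases $c_pE_k<1$.

Suppose now that $\beta<0$, that is, $z:=n/p=\beta+2\in(0,2)$. If $z\ge1/2$, then $\kappa\ge5/2$, $(1+\beta)^2\le1$ and
$$
\beta^2+n-1\ge(2-z)^2+6z-1\ge17/4,
$$
so $E_1\le\frac{49}{25}\cdot\frac4{17}<\frac12$. If $z<1/2$, then $\kappa\ge5n/6\ge5/3$ and $E_2\le\big(\frac{11}5\big)^2\frac{z^2}{2n}<\frac12$. Since $c_p<2$, the proof is complete.
\qed

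\end{document}
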